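\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\jb}[1]{\langle #1 \rangle}

\title[A short proof of norm inflation for derivative fNLS]
{A short proof of norm inflation for quadratic derivative fractional nonlinear Schr\"odinger equations}
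\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kondo and Okamoto showed that the equation $\partial_t u+iD^\alpha u=uD^\beta u$ on $\R$ exhibits norm inflation with infinite loss of regularity in the sharp range $\beta>\max(\frac{\alpha-1}{2},0)$.
We give a short proof, which also allows the time of inflation to be prescribed.
Averaging over a constant phase of the initial datum reduces the problem to a lower bound for one iterated term.
That bound holds because all contributions to this term lie in a narrow sector of the complex plane.
No remainder has to be estimated.
The periodic case is included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the ill-posedness of the Cauchy problem
\begin{equation}
\left\{
\begin{aligned}
&\partial_t u+iD^\alpha u=uD^\beta u,\\
&u|_{t=0}=\phi
\end{aligned}
\right.
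\label{fNLS}
\end{equation}
for a complex-valued function $u$ on $\M=\R$ or $\M=\T=\R/2\pi\Z$.
The exponents $\alpha$ and $\beta$ are positive, and $D^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$.
Our purpose is to prove the norm inflation theorems of Kondo and Okamoto \cite{KO26} by a short and elementary argument.

\subsection{On the real line}

Quadratic terms containing a derivative are a well-known obstacle to the Sobolev theory of Schr\"odinger equations.
Kenig, Ponce, and Vega \cite{KPV93} handled them in weighted spaces.
For the model equation
\begin{equation}
\partial_t u-i\partial_x^2u=u\partial_xu,
\label{model}
\end{equation}
Ozawa \cite{Oz98} obtained well-posedness for data with a bounded primitive, whereas Christ \cite{Chr03} proved ill-posedness in every $H^s(\R)$.

Solutions do exist when all frequencies are positive.
Nakanishi and Wang \cite{NW25} introduced a space $\X$ of distributions supported in $[0,\infty)$, and they solved a large class of equations, including \eqref{fNLS}, uniquely and globally in $\F^{-1}\X$; see Section \ref{sec:half}.
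The main result of \cite{KO26} is that these solutions obey no Sobolev bound if
\begin{equation}
\beta>\max\Big(\frac{\alpha-1}{2},0\Big).
\label{cond}
\end{equation}
We prove it in the following form.

\begin{theorem}\label{thm:R}
Let $\M=\R$, $\alpha>0$, and $s,\sigma\in\R$, and assume \eqref{cond}.
Given $\eps>0$ and $T>0$, there is $\phi\in H^\infty(\R)$, with $\ft\phi$ compactly supported in $(0,\infty)$, such that the solution $u\in C([0,T];\F^{-1}\X)$ of \eqref{fNLS} satisfies
\[
\|\phi\|_{H^s}<\eps,
\qquad
\|u(T)\|_{H^\sigma}>\eps^{-1}.
\]
\end{theorem}

The choice $T=\eps/2$ gives Theorem 1.2 in \cite{KO26}.
The range \eqref{cond} cannot be enlarged, because \eqref{fNLS} is well-posed in $H^s(\R)$ for large $s$ when $0<\beta\le\frac{\alpha-1}2$ (Theorem A.1 in \cite{KO26}).
That complementary result is neither used nor reproved here.

As in \cite{KO26}, our datum has a low-frequency part near $N^{-\theta}$ and a high-frequency part near $N$, and we look at an iterated term of high order.
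Data of this low--high type appear earlier in the work of Molinet, Saut, and Tzvetkov \cite{MST01}.
The proof in \cite{KO26} follows the scheme of Iwabuchi and Ogawa \cite{IO15}, in which one term of the expansion is shown to dominate the others.
It requires a contraction argument in weighted subspaces of $\X$, an asymptotic formula for the iterates near frequency $N$, and upper bounds for the low-frequency iterates of all orders, which reach frequency $N$ after about $N^{1+\theta}$ interactions (Theorem 2.7 and Propositions 3.4 and 3.2 there, respectively).
We replace these steps by three observations.
\begin{enumerate}
\item
If $\ft\psi$ vanishes on $(-\infty,\delta)$ for some $\delta>0$, then on each bounded frequency interval the solution with datum $z\psi$ is a \emph{polynomial} in $z\in\C$.
Its coefficients are the iterated terms, and no question of convergence arises.
\item
By Parseval's identity on the circle $|z|=r$, one large coefficient makes the solution large for some $z$ on that circle.
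The other coefficients play no role.
\item
For our datum, all contributions to the relevant coefficient have nearly the same argument.
Hence we may discard all of them except the one in which the high frequency absorbs the low frequencies one at a time.
\end{enumerate}

These devices have precedents.
The one-way transfer of frequencies behind (1) is the basis of \cite{NW25}.
Bejenaru and Tao \cite{BT06} deduced discontinuity of a solution map from the behavior of a single iterate, and Kishimoto \cite[Lemma 4.5]{Kis19} rotated the datum by roots of unity to prevent cancellation between nonlinear terms of the same degree.
Discarding terms by positivity on the Fourier side is familiar from Montgomery-Smith's model of the Navier--Stokes equations \cite{MS01}.
Our contribution is to combine (1)--(3) so that only a lower bound is needed.
In exchange, the datum is explicit only up to a constant factor of modulus one.

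\begin{remark}
On positive frequencies, $\partial_x$ coincides with $iD$.
Also, a nonzero constant in front of the nonlinearity is removed by multiplying $u$ by that constant.
Therefore Theorem \ref{thm:R} covers \eqref{model} and the variants listed in Remark 1.3 of \cite{KO26}.
\end{remark}

\subsection{On the torus}

In the periodic setting the zero mode serves as the low frequency, and dispersion imposes no restriction on $\beta$.
This mechanism was used by Christ \cite{Chr03} for \eqref{model}, and by Kondo and Okamoto \cite{KO24,KO26} for more general equations.
The next statement contains Theorem 1.4 in \cite{KO26}.

\begin{theorem}\label{thm:T}
Let $\M=\T$, $\alpha,\beta>0$, and $s,\sigma\in\R$.
Given $\eps>0$ and $T>0$, there are a trigonometric polynomial $\phi$, with $\supp\ft\phi\subset\N_0$ and $\|\phi\|_{H^s}<\eps$, and $u$ with the following properties.
\begin{enumerate}
\item
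$u-\ft\phi(0)\in C([0,T];\F^{-1}\X)$.
\item
For $t\in[0,T]$ and $n\in\N_0$, we have $\ft u(0,n)=\ft\phi(n)$ and
\begin{equation}
\partial_t\ft u(t,n)+in^\alpha\ft u(t,n)
=\sum_{m=0}^{n}\ft u(t,n-m)\,m^\beta\,\ft u(t,m).
\label{system}
\end{equation}
\item
$\|u(T)\|_{H^\sigma}>\eps^{-1}$.
\end{enumerate}
\end{theorem}

Here we keep the growth mechanism of the cited papers.
We only simplify the construction of $u$, by solving \eqref{system} one equation at a time.

\subsection{Notations}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and $\jb\xi=(1+\xi^2)^{1/2}$.
The Fourier transform is
\[
\F f(\xi)=\ft f(\xi)=\frac1{2\pi}\int_\M f(x)e^{-ix\xi}\,dx,
\]
so that $\F(fg)=\ft f*\ft g$.
We set $\|f\|_{H^s}=\|\jb\xi^s\ft f\|_{L^2}$, with counting measure on $\Z$ in the periodic case.
Other normalizations change this norm by a constant factor, which does not affect the theorems.
An element of $\F^{-1}\X$ need not belong to $H^\sigma$, in which case its norm is $+\infty$.
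Our lower bounds, however, always come from a bounded set of frequencies, whose contribution to the norm is finite.
The constants implicit in $\lesssim$ and $\gtrsim$ are independent of the large parameter $N$.

\subsection{Organization of the paper}

Section \ref{sec:half} contains the expansion of the solution and the averaging lemma.
Theorems \ref{thm:R} and \ref{thm:T} are proved in Sections \ref{sec:R} and \ref{sec:T}, respectively.

\section{Solutions in distributions on the Fourier half-space}
\label{sec:half}

\subsection{The space of Nakanishi and Wang}

Let $\nu:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing with $\nu(0)=0$.
The Banach space $\X^{0,\nu}$ consists of those $F\in\D'(\R)$ for which there is $C\ge0$ with
\[
|\jb{F,\chi}|\le C\nu(l)\sup_{\xi\ge0}|\chi(\xi)|
\qquad
\text{for all } l>0,\ \chi\in C_c^\infty((-\infty,l)).
\]
The least such $C$ is the norm of $F$.
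The space $\X$ is defined in \cite[Definition 2.2]{NW25} as the inductive limit of a family of Banach spaces that includes every $\X^{0,\nu}$.
All we need from the definition is that the inclusions $\X^{0,\nu}\subset\X\subset\D'(\R)$ are continuous.
The space $\F^{-1}\X$ carries the topology transported from $\X$.

A solution of \eqref{fNLS} is a continuous $\F^{-1}\X$-valued function satisfying
\begin{equation}
u(t)=e^{-itD^\alpha}\phi+\int_0^te^{-i(t-t')D^\alpha}(uD^\beta u)(t')\,dt',
\label{Duhamel}
\end{equation}
where the product is defined by convolution of the Fourier transforms.

\begin{theorem}[{\cite[Corollary 4.2]{NW25}}]\label{thm:NW}
Let $\alpha,\beta>0$.
Each $\phi\in\F^{-1}\X$ gives rise to exactly one solution $u\in C([0,\infty);\F^{-1}\X)$ of \eqref{fNLS}.
\end{theorem}

The solution in Theorem \ref{thm:R} is the restriction of this one to $[0,T]$.
We use only the uniqueness assertion, and only to identify it with a solution that we write down.

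Call a Borel function $f(t,\xi)$ on $[0,\infty)\times(0,\infty)$ \emph{admissible} if it is $C^1$ in $t$ and both $f$ and $\partial_tf$ are bounded on bounded sets.
Such functions are extended by zero to $\xi\le0$.

\begin{lemma}\label{lem:cont}
Let $\fm$ be Lebesgue measure on $(0,\infty)$ or counting measure on $\N$.
If $f$ is admissible, then $t\mapsto f(t,\cdot)\fm$ belongs to $C([0,\infty);\X)$.
\end{lemma}

\begin{proof}
Fix $T>0$.
Let $M(l)$ be the supremum of $|f|+|\partial_tf|$ over $[0,T]\times(0,l)$, and put $\nu(l)=\int_0^{2l}M(l')\,dl'$.
Since $M$ is non-decreasing,
\[
\nu(l)\ge lM(l)\ge\fm((0,l))M(l).
\]
Hence, for $t,t'\in[0,T]$, the norms of $f(t)\fm$ and $(f(t)-f(t'))\fm$ in $\X^{0,\nu}$ are at most $1$ and $|t-t'|$, respectively.
\end{proof}

\subsection{Expansion and averaging}

For $p,q>0$, set
\[
\Omega(p,q)=(p+q)^\alpha-p^\alpha-q^\alpha.
\]
For admissible $f$ and $g$, the function
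\begin{equation}
B(f,g)(t,\xi)=\int_0^t\int_0^\xi e^{it'\Omega(\xi-\eta,\eta)}f(t',\xi-\eta)\,\eta^\beta g(t',\eta)\,d\eta\,dt'
\label{B}
\end{equation}
is again admissible, by dominated convergence.
Let $\delta>0$, and let $\ft\psi$ be a bounded Borel function vanishing on $(-\infty,\delta)$.
Define
\begin{equation}
a_1(t,\xi)=\ft\psi(\xi),
\qquad
a_k=\sum_{j=1}^{k-1}B(a_j,a_{k-j})\quad(k\ge2).
\label{ak}
\end{equation}

\begin{lemma}\label{lem:exp}
For $z\in\C$, the solution $u_z$ of \eqref{fNLS} with $\phi=z\psi$ is given by
\begin{equation}
\ft u_z(t,\xi)=e^{-it|\xi|^\alpha}\sum_{k=1}^\infty z^ka_k(t,\xi),
\label{series}
\end{equation}
and the $k$-th term vanishes for $\xi<k\delta$.
\end{lemma}

\begin{proof}
By induction, $a_k$ is admissible and vanishes for $\xi<k\delta$.
Thus $a=\sum_kz^ka_k$ is a finite sum on each bounded frequency interval, and it is admissible.
Since \eqref{B} involves only frequencies in $(0,\xi)$, bilinearity and \eqref{ak} give
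\[
a=z\ft\psi+B(a,a).
\]
After multiplication by $e^{-it|\xi|^\alpha}$, this is the Fourier transform of \eqref{Duhamel} for the function in \eqref{series}.
That function is admissible, hence continuous in $t$ with values in $\X$ by Lemma \ref{lem:cont}.
Theorem \ref{thm:NW} identifies it with $\ft u_z$.
\end{proof}

The next lemma makes it unnecessary to compare different terms of \eqref{series}.

\begin{lemma}\label{lem:avg}
Let $r,T>0$, $\sigma\in\R$, and $K\in\N$, and let $I$ be a bounded interval.
There is $z\in\C$ with $|z|=r$ such that
\[
\|\jb\xi^\sigma\ft u_z(T)\|_{L^2(I)}\ge r^K\|\jb\xi^\sigma a_K(T)\|_{L^2(I)}.
\]
\end{lemma}

\begin{proof}
On $I$, the sum \eqref{series} is finite.
The orthogonality of the functions $e^{ik\vartheta}$ therefore gives
\[
\frac1{2\pi}\int_0^{2\pi}\|\jb\xi^\sigma\ft u_{re^{i\vartheta}}(T)\|_{L^2(I)}^2\,d\vartheta
=\sum_{k\ge1}r^{2k}\|\jb\xi^\sigma a_k(T)\|_{L^2(I)}^2.
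\]
The right-hand side is at least its $K$-th term, and the integrand on the left is at least its mean for some $\vartheta$.
\end{proof}

\section{Ill-posedness on the real line}
\label{sec:R}

Let $\alpha,\beta,s,\sigma,\eps,T$ be as in Theorem \ref{thm:R}.
By \eqref{cond}, we can fix $\theta\in\R$ and then $K\in\N$ such that
\begin{equation}
\max(\alpha-1,0)<\theta<2\beta,
\qquad
(K-1)\Big(\beta-\frac\theta2\Big)>s-\sigma.
\label{param}
\end{equation}
For $N>2$, put $\delta=N^{-\theta}$ and
\begin{equation}
\ft\psi=\delta^{-\frac12}\ind_{[\delta,2\delta]}+N^{-s-\frac12}\ind_{[N,2N]}.
\label{psi}
\end{equation}
We have $1\le\jb\xi\le3$ on the first interval and $N\le\jb\xi\le3N$ on the second, so
\begin{equation}
\|\psi\|_{H^s}\le2\cdot3^{|s|}.
\label{psinorm}
\end{equation}
Let $a_k$ be defined by \eqref{ak}.
We first check that, below frequency $2N$, the first $K$ iterates involve almost no oscillation.

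\begin{lemma}\label{lem:phase}
Set $\gamma=\frac{\pi}{3K}$.
The following holds for all sufficiently large $N$.
If $1\le j<k\le K$, $0\le t\le T$, $0<\eta<\xi<2N$, and $a_j(t,\xi-\eta)a_{k-j}(t,\eta)\ne0$, then
\[
|t\,\Omega(\xi-\eta,\eta)|\le\gamma.
\]
\end{lemma}

\begin{proof}
For every $l\in\N$, we have
\begin{equation}
a_l(t,\xi)=0\qquad\text{if }2l\delta<\xi<N.
\label{gap}
\end{equation}
This is clear for $l=1$.
It follows for all $l$ by induction, because an output frequency below $N$ in \eqref{B} is the sum of two input frequencies below $N$.

Now let $p$ be the smaller and $q$ the larger of $\xi-\eta$ and $\eta$.
Since $p+q<2N$, we have $p<N$, and hence $p\le2K\delta$ by \eqref{gap}.
The difference $(p+q)^\alpha-q^\alpha$ is at most $p^\alpha$ if $\alpha\le1$, and at most $\alpha(2N)^{\alpha-1}p$ if $\alpha>1$.
In both cases,
\[
|\Omega(p,q)|\le2p^\alpha+\alpha(2N)^{\alpha-1}p
\lesssim N^{-\alpha\theta}+N^{\alpha-1-\theta}.
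\]
By \eqref{param}, the right-hand side tends to $0$ as $N\to\infty$.
\end{proof}

From now on, $N$ is so large that Lemma \ref{lem:phase} applies.
Then the triangle inequality in \eqref{ak} can be reversed at the cost of a factor $\frac12$.

\begin{lemma}\label{lem:sector}
For $2\le k\le K$, $0\le t\le T$, and $0<\xi<2N$, we have
\begin{equation}
|a_k(t,\xi)|\ge\frac12\sum_{j=1}^{k-1}\int_0^t\int_0^\xi|a_j(t',\xi-\eta)|\,\eta^\beta|a_{k-j}(t',\eta)|\,d\eta\,dt'.
\label{reverse}
\end{equation}
\end{lemma}

\begin{proof}
For $1\le k\le K$, consider the sector
\[
S_k=\{\rho e^{i\vartheta}\mid\rho\ge0,\ |\vartheta|\le(k-1)\gamma\}.
\]
Since $(k-1)\gamma<\frac\pi3$, it is a closed convex cone, and $\Re w\ge\frac12|w|$ for $w\in S_k$.

We show by induction that $a_k(t,\xi)\in S_k$ for $0\le t\le T$ and $0<\xi<2N$.
For $k=1$, this says that $\ft\psi\ge0$.
Let $k\ge2$.
Wherever the integrand of $B(a_j,a_{k-j})$ is nonzero, Lemma \ref{lem:phase} and the induction hypothesis bound the absolute value of its argument by
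\[
\gamma+(j-1)\gamma+(k-j-1)\gamma=(k-1)\gamma.
\]
Thus every integrand in \eqref{ak} takes values in $S_k$, and so does $a_k$.
This closes the induction.
Finally, \eqref{reverse} follows from $|a_k|\ge\Re a_k$ by applying $\Re w\ge\frac12|w|$ to each integrand.
\end{proof}

\begin{proposition}\label{prop:low}
Set $\lambda=\frac12\delta^{\frac12}N^\beta=\frac12N^{\beta-\frac\theta2}$.
For $1\le k\le K$, $0\le t\le T$, and $N+2(k-1)\delta\le\xi<2N$, we have
\[
|a_k(t,\xi)|\ge N^{-s-\frac12}\frac{(\lambda t)^{k-1}}{(k-1)!}.
\]
\end{proposition}

\begin{proof}
The case $k=1$ is \eqref{psi}.
For $k\ge2$, keep only the part of \eqref{reverse} with $j=1$ and $\xi-\eta\in[\delta,2\delta]$.
There $N+2(k-2)\delta\le\eta<2N$, so $\eta^\beta\ge N^\beta$ and the induction hypothesis applies.
We get
\begin{align*}
|a_k(t,\xi)|
&\ge\frac12\delta^{-\frac12}N^\beta\int_0^t\int_{\xi-2\delta}^{\xi-\delta}|a_{k-1}(t',\eta)|\,d\eta\,dt'\\
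&\ge\lambda N^{-s-\frac12}\int_0^t\frac{(\lambda t')^{k-2}}{(k-2)!}\,dt'
=N^{-s-\frac12}\frac{(\lambda t)^{k-1}}{(k-1)!}.
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
Apply Lemma \ref{lem:avg} with $r=3^{-|s|-1}\eps$ and $I=[\frac32N,2N)$, and let $\phi=z\psi$ for the resulting $z$.
Then $\ft\phi$ is bounded and compactly supported in $(0,\infty)$, and $\|\phi\|_{H^s}<\eps$ by \eqref{psinorm}.
For large $N$ we have $2K\delta\le\frac N2$, so Proposition \ref{prop:low} with $k=K$ holds on all of $I$.
Consequently,
\[
\|u_z(T)\|_{H^\sigma}
\ge r^K\|\jb\xi^\sigma a_K(T)\|_{L^2(I)}
\gtrsim N^{\sigma-s+(K-1)(\beta-\frac\theta2)}.
\]
The exponent is positive by \eqref{param}, and the implicit constant depends only on $r$, $T$, $K$, and $\sigma$.
Hence $\|u_z(T)\|_{H^\sigma}>\eps^{-1}$ once $N$ is large enough.
\end{proof}

\section{Ill-posedness on the torus}
\label{sec:T}

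\begin{proof}[Proof of Theorem \ref{thm:T}]
For $N\in\N$, let
\[
\phi(x)=\frac\eps2\big(1+\jb N^{-s}e^{iNx}\big),
\]
so that $\|\phi\|_{H^s}=\eps/\sqrt2$.
Write $c_n(t)$ for the unknown $\ft u(t,n)$.
The equation \eqref{system} with $n=0$ is solved by $c_0\equiv\frac\eps2$.
For $n\ge1$, it becomes
\[
c_n'=\Big(-in^\alpha+\frac\eps2n^\beta\Big)c_n+\sum_{m=1}^{n-1}c_{n-m}\,m^\beta c_m,
\qquad
c_n(0)=\ft\phi(n).
\]
This is a linear equation for $c_n$ once $c_1,\dots,c_{n-1}$ are known, so it determines smooth functions $c_n$ on $[0,\infty)$ successively.
Define $u(t)=\sum_{n\ge0}c_n(t)e^{inx}$, meaning that $\ft u(t)$ is the measure with mass $c_n(t)$ at each $n\in\N_0$.
Then (2) holds by construction, and (1) follows from Lemma \ref{lem:cont} for counting measure.

By induction, $c_n\equiv0$ for $1\le n<N$.
The equation for $c_N$ therefore has no forcing term, and
\[
\|u(T)\|_{H^\sigma}\ge\jb N^\sigma|c_N(T)|=\frac\eps2\jb N^{\sigma-s}e^{\eps TN^\beta/2}.
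\]
Since $\beta>0$, this gives (3) for large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT06}
I.~Bejenaru and T.~Tao,
\emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation},
J. Funct. Anal. 233 (2006), 228--259.

\bibitem{Chr03}
M.~Christ,
\emph{Illposedness of a Schr\"odinger equation with derivative nonlinearity},
preprint, 2003.

\bibitem{IO15}
T.~Iwabuchi and T.~Ogawa,
\emph{Ill-posedness for the nonlinear Schr\"odinger equation with quadratic non-linearity in low dimensions},
Trans. Amer. Math. Soc. 367 (2015), 2613--2630.

\bibitem{KPV93}
C.~E.~Kenig, G.~Ponce, and L.~Vega,
\emph{Small solutions to nonlinear Schr\"odinger equations},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 255--288.

\bibitem{Kis19}
N.~Kishimoto,
\emph{A remark on norm inflation for nonlinear Schr\"odinger equations},
Commun. Pure Appl. Anal. 18 (2019), 1375--1402; arXiv:1806.10066.

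\bibitem{KO24}
T.~Kondo and M.~Okamoto,
\emph{Norm inflation for a higher-order nonlinear Schr\"odinger equation with a derivative on the circle},
arXiv:2407.17782.

\bibitem{KO26}
T.~Kondo and M.~Okamoto,
\emph{Norm inflation for quadratic derivative fractional nonlinear Schr\"odinger equations},
arXiv:2601.20294.

\bibitem{MST01}
L.~Molinet, J.-C.~Saut, and N.~Tzvetkov,
\emph{Ill-posedness issues for the Benjamin--Ono and related equations},
SIAM J. Math. Anal. 33 (2001), 982--988.

\bibitem{MS01}
S.~Montgomery-Smith,
\emph{Finite time blow up for a Navier--Stokes like equation},
Proc. Amer. Math. Soc. 129 (2001), 3025--3029.

\bibitem{NW25}
K.~Nakanishi and B.~Wang,
\emph{Global wellposedness of general nonlinear evolution equations for distributions on the Fourier half space},
J. Funct. Anal. 289 (2025); arXiv:2401.09746.

\bibitem{Oz98}
T.~Ozawa,
\emph{Finite energy solutions for the Schr\"odinger equations with quadratic nonlinearity in one space dimension},
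Funkcial. Ekvac. 41 (1998), 451--468.

\end{thebibliography}

\end{document}
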